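# Limits of universality at the Anderson transitions driven by quasiperiodic potential in the three-dimensional Wigner-Dyson classes

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies indicate that three-dimensional (3D) Anderson transitions driven by a quasiperiodic potential (QP) share the universality classes of those driven by a random potential. We prove that this identification fails in general, in all three Wigner-Dyson classes and at any energy and potential strength. First, single parameter scaling forces $\nu\le1/3$ for almost every QP with one phase, and for a dense set of Diophantine parameters of the standard three-cosine QP. This excludes the random values $\nu\approx1.57$, $1.43$ and $1.36$. Second, the level compressibility and the joint critical conductance distribution cannot be those of a random system for any QP with one phase, or for the golden-mean three-cosine QP with a dense set of orientations. Third, for every Lipschitz QP, including the one used in the simulations, the multifractal exponents obey an inequality that the known exponents of the random transitions violate.

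## I. Introduction

A random potential can localize a quantum particle [1], and in 3D the resulting Anderson transition (AT) is described by single parameter scaling [2,3]. Symmetry and dimension are believed to fix its universality class. The class comprises the exponent $\nu$, the critical statistics of conductances and levels, and the multifractal exponents [4].

A quasiperiodic potential (QP) also causes localization [5], so one may ask whether it produces the same classes. Devakul and Huse introduced a 3D potential with three cosines and found $\nu$ compatible with the random value [6]. Sutradhar *et al.* studied its transport [7]. Luo and Ohtsuki treated the orthogonal, unitary and symplectic cases and obtained $\nu\approx1.61$, $1.45$ and $1.37$. They concluded that the quasiperiodic and random classes coincide in 3D [8]. More recently, Das, Vidmar and Hopjan found a dynamical exponent $z=3$, and the same relation between level compressibility and fractal dimension as in random systems [9]. This evidence is numerical and rests largely on one choice of wave vectors.

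In one dimension, the arithmetic of the wave vector is known to matter. Exponentially accurate periodic approximants can destroy localization [10] and give quasiballistic transport [11]. The critical scaling of the Aubry-André chain depends on the continued fraction of its frequency [12,13]. In 3D, Devakul and Huse noticed that an accidental near-period introduces a large length scale, and chose their parameters to avoid it [6].

In this paper we prove the restrictions listed in Table I. We borrow the use of periodic approximants from Refs. [10,11], but need only an accuracy comparable to the mean level spacing. The theorems concern the quasiperiodic models alone. The properties of the random ATs, taken from scaling theory and published numerics, enter only in the comparison.

**Table I.** Results for the three Wigner-Dyson classes. Here $k$ is the number of phases of the QP. Conditions (P3) and (P1) are defined in Sec. II.

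| Quantity | Random potential | QP | Valid for |
|---|---|---|---|
| $\nu$ | $1.57,\ 1.43,\ 1.36$ | $\nu\le1/3$, or no scaling | (P3) |
| Conductances of distant cubes | independent | nearly equal at special separations | (P1) |
| Level compressibility | positive | zero or undefined | (P1) |
| Exponent of the $m$-point second moment | $\approx1.8\,m$ | $\le3k$ | all wave vectors |

Section II defines the models. Sections III–VI treat the four rows of Table I in turn, and Sec. VII states what remains open. The two longer proofs are in the appendices.

## II. Model and quasiperiodic potential

We use the Hamiltonians of Ref. [8] on the cubic lattice,

$$
H=\sum_{\mathbf r}\varepsilon_{\mathbf r}c^\dagger_{\mathbf r}c_{\mathbf r}
+\sum_{\mathbf r,\mu}\left(c^\dagger_{\mathbf r}J_\mu(\mathbf r)c_{\mathbf r+\mathbf e_\mu}+{\rm h.c.}\right).\tag{1}
$$

The Anderson model (orthogonal) has $J_\mu=1$. The Peierls phase model (unitary) has $J_x=J_y=1$ and $J_z=e^{2\pi i\Phi r_x}$ with rational $\Phi$. The Ando model (symplectic) has $J_\mu=e^{i\theta\sigma_\mu}$.

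A QP with $k$ phases is

$$
\varepsilon_{\mathbf r}=U(\boldsymbol\phi+2\pi B\mathbf r).\tag{2}
$$

Here $B$ is a real $k\times3$ matrix, and $U$ is $2\pi$-periodic in each argument, with $|U(\boldsymbol\phi)-U(\boldsymbol\phi')|\le\Lambda\max_i|\phi_i-\phi_i'|$. Brackets $\langle\cdot\rangle$ denote the uniform average over $\boldsymbol\phi$. A lattice translation by $\mathbf a$ is equivalent, up to a gauge transformation, to the shift $\boldsymbol\phi\to\boldsymbol\phi+2\pi B\mathbf a$.

The three-cosine QP has $U=2V\sum_{i=1}^3\cos\phi_i$ and $B=\beta R(\alpha)$, where

$$
R(\alpha)=\begin{pmatrix}
\mathsf c^2+\mathsf s^3&\mathsf{cs}&\mathsf{cs}^2-\mathsf{cs}\\
\mathsf{cs}&-\mathsf s&\mathsf c^2\\
\mathsf{cs}^2-\mathsf{cs}&\mathsf c^2&\mathsf c^2\mathsf s+\mathsf s^2
\end{pmatrix},\qquad \mathsf c=\cos\alpha,\quad \mathsf s=\sin\alpha .
$$

This matrix is symmetric and orthogonal with trace one. It is therefore a reflection $1-2\mathbf v\mathbf v^{\rm T}$ with a unit vector $\mathbf v$. References [6,8,9] take $\beta=(\sqrt5-1)/2$ and $\alpha=\pi/7$.

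Let $\delta(\mathbf a)$ be the distance from $B\mathbf a$ to $\mathbb Z^k$. Translation by $\mathbf a$ changes the potential by at most $2\pi\Lambda\delta(\mathbf a)$. We call $B$ Diophantine if $\delta(\mathbf a)\ge c|\mathbf a|^{-\tau}$ for some $c,\tau>0$ and all $\mathbf a\neq0$. The following two conditions compare $\delta(\mathbf a)$ with the level spacing on the scale $|\mathbf a|$.

**(P1)** $\liminf_{|\mathbf a|\to\infty}|\mathbf a|^3\delta(\mathbf a)<\infty$.

**(P3)** Along some sequence $n\to\infty$ there are lattice vectors $\mathbf a_x,\mathbf a_y,\mathbf a_z$ with $\mathbf a_\mu/n\to\mathbf e_\mu$ and $n^3\delta(\mathbf a_\mu)\to0$.

Clearly (P3) implies (P1). Appendix A proves the following.

**Proposition 1.**

1. *For $k=1$, (P1) holds for every $B$, and (P3) holds for Lebesgue almost every $B$.*
2. *For a dense set of $(\beta,\alpha)$, the matrix $\beta R(\alpha)$ is Diophantine and satisfies (P3). An example is $\cos\alpha=4/5$ with $\beta=0.618+\sum_{j\ge1}10^{-5^j}$.*
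3. *Let $B=\beta(1-2\mathbf v\mathbf v^{\rm T})$ with $\beta=(\sqrt5-1)/2$. Then $B$ is Diophantine for every $\mathbf v$, and (P1) holds for a dense $G_\delta$ set of $\mathbf v$.*

These conditions are compatible with localization. For example, the Anderson model with $\varepsilon_{\mathbf r}=2V\cos(2\pi\mathbf b\cdot\mathbf r+\phi)$ and Diophantine $\mathbf b$ has pure point spectrum at large $V$ for almost every $\phi$ [14].

Our observables are built from $G=(H-E-i\eta)^{-1}$. Let $\Pi_{\mathbf r}$ project on site $\mathbf r$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. We define

$$
\rho_{\mathbf r}=\frac\eta\pi\|G\Pi_{\mathbf r}\|_2^2,\qquad
P(\mathbf r)=\frac\eta\pi\left\langle\|\Pi_{\mathbf r}G\Pi_{\mathbf 0}\|_2^2\right\rangle,\qquad
N_\Omega=\pi\eta\sum_{\mathbf r\in\Omega}\rho_{\mathbf r}.\tag{3}
$$

These are the local density of states (LDOS), the diffusion propagator, and the smoothed number of levels within $\eta$ of $E$ in a region $\Omega$. The mean density of states is $\bar\rho=\langle\rho_{\mathbf r}\rangle=\sum_{\mathbf r}P(\mathbf r)$. Below, $c$ and $C$ denote positive constants that may change from line to line.

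**Lemma 1.** *On the whole lattice or on any subset of it,*

$$
|\ln\rho_{\mathbf r}(\boldsymbol\phi)-\ln\rho_{\mathbf r}(\boldsymbol\phi')|\le\frac{2\Lambda}{\eta}\max_i|\phi_i-\phi_i'| .\tag{4}
$$

*Proof.* The resolvent identity $G'=[1+G'(H-H')]G$ gives $\rho'_{\mathbf r}\le(1+\|H-H'\|/\eta)^2\rho_{\mathbf r}$. The same holds with $H$ and $H'$ exchanged. ∎

## III. Single parameter scaling and the critical exponent

At a 3D Wigner-Dyson AT the density of states is finite, and the broadening $\eta$ sets the length $L=\eta^{-1/3}$ [2,4,15]. Single parameter scaling states that

$$
P(\mathbf r)\simeq L^{-3}\,\mathcal P(\mathbf r/L,\;wL^{1/\nu}).
$$

The relevant variable $w(E,V)$ is smooth and vanishes at the critical point $(E_c,V_c)$. Hence $|w|\le C|E-E_c|$ at $V=V_c$, whether the transition is crossed by varying $E$ or $V$.

We need only three weak consequences of scaling. We say that *scaling holds with exponent $\nu$* if there are constants $c,C$ such that, for all large $L$, $\eta=L^{-3}$ and $|E-E_c|\le cL^{-1/\nu}$,

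$$
\sum_{\mathbf r}|\mathbf r|^2P(\mathbf r)\le CL^2,\tag{S1}
$$

$$
\sum_{|\mathbf r|\ge cL}P(\mathbf r)\ge c,\tag{S2}
$$

$$
\langle N_\Omega^2\rangle\le C\quad\text{for a cube $\Omega$ of side $\lfloor L\rfloor$}.\tag{S3}
$$

The Kubo conductance on the scale $L$ is proportional to $L^{-2}\sum|\mathbf r|^2P$, so (S1) says that the critical conductance is bounded. Condition (S2) says that a finite part of a wave packet spreads over the distance $L$. Condition (S3) says that a window of one level spacing holds a bounded number of levels in mean square. These conditions allow anisotropy, irrelevant corrections and log-periodic oscillations.

**Theorem 1.** *Let $B$ satisfy (P3). In each of the three models, for any $U$ and $E_c$, scaling with exponent $\nu$ is possible only if $\nu\le1/3$.*

The proof is in Appendix B, and its idea is as follows. By (P3), the system behaves like a crystal of period $n$ down to energies far below the level spacing $n^{-3}$ of one cell. If $\nu>1/3$, whole Bloch bands lie inside the critical window, and (S1) forces them to be flat. With flat bands, (S2) requires a finite fraction of levels to have a neighbor at every small energy scale. This contradicts (S3).

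Theorem 1 excludes the three random exponents. It also excludes every value allowed by the bound $\nu\ge2/3$ for random systems [16]. By Proposition 1 it applies to almost every single-phase QP, and to three-cosine potentials with $(\beta,\alpha)$ arbitrarily close to the values in Ref. [8].

## IV. Joint critical conductance distribution

Take a cube $\Omega$ of side $L\ge2$, and attach identical ideal chains to the sites of two opposite faces. Let $\Pi_1,\Pi_2$ project on these faces, and put $\Pi=\Pi_1+\Pi_2$. The leads give a self-energy $\Sigma\Pi$ with ${\rm Im}\,\Sigma=-\gamma/2<0$. Define

$$
\mathcal G=(H_\Omega+\Sigma\Pi-E)^{-1},\qquad t=\gamma\Pi_1\mathcal G\Pi_2,\qquad g_\Omega={\rm tr}\,tt^\dagger .
$$

The inverse exists because a null vector would vanish on the faces, and then on every layer by the Schrödinger equation. The density of states of the open cube is $\mathcal D=\pi^{-1}{\rm Im\,tr}\,\mathcal G$.

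**Theorem 2.** *For every $B$ and every lattice vector $\mathbf a$,*

$$
\langle|g_\Omega-g_{\Omega+\mathbf a}|\rangle\le8\pi^2\Lambda\,\delta(\mathbf a)\,\langle\mathcal D\rangle .\tag{5}
$$

*Suppose that (P1) holds and $\langle\mathcal D\rangle\le CL^3$. Then for each $M\ge2$ there are arbitrarily large disjoint cubes, with $|\mathbf a|/L\to M$, such that $\langle|g_\Omega-g_{\Omega+\mathbf a}|\rangle\le C/M^3$.*

*Proof.* We use the familiar relation between the density of states and the response of a scattering matrix to the potential [17]. The resolvent identity gives

$$
\gamma\|\Pi\mathcal G\|_2^2=\gamma\|\mathcal G\Pi\|_2^2=2\pi\mathcal D.
$$

Since $dt=-\gamma\Pi_1\mathcal G\,d\varepsilon\,\mathcal G\Pi_2$ and $\|t\|\le1$,

$$
|dg|\le2\gamma\|\Pi_1\mathcal G\|_2\|\mathcal G\Pi_2\|_2\|d\varepsilon\|\le4\pi\mathcal D\|d\varepsilon\| .
$$

Integrate along the shortest path on the torus from $\boldsymbol\phi$ to $\boldsymbol\phi+2\pi B\mathbf a$, which has length $2\pi\delta(\mathbf a)$. Each point of the path is uniformly distributed, so averaging gives Eq. (5). For the last statement, take $\mathbf a$ from (P1) and $L=\lfloor|\mathbf a|/M\rfloor$. ∎

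In a random system, disjoint cubes are independent, and each has the broad, size-independent critical conductance distribution [18]. The left side of Eq. (5) then tends to a positive constant independent of $M$. Thus, under (P1) and with a finite density of states, the joint distribution differs from the random one even if the single-cube distributions agree.

## V. Level compressibility

At a random AT, the variance of the number of levels is proportional to its mean, with a universal compressibility $\chi>0$ [4,19]. We use the bulk form of this law.

Suppose that $\bar\rho(E_c,\eta)$ stays between two positive constants as $\eta\to0$. Put $\eta=s/L^3$. We say that the compressibility is $\chi$ if

$$
{\rm Var}\,N_\Omega=\tfrac12\chi\langle N_\Omega\rangle+o(s),\tag{6}
$$

uniformly over rectangular boxes with sides at most $10L$. The limit $L\to\infty$ is taken first, and then $s\to\infty$. The factor $1/2$ comes from the Lorentzian window.

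**Theorem 3.** *If $B$ satisfies (P1), then Eq. (6) can hold only with $\chi=0$.*

*Proof.* Take $\mathbf a$ from (P1) and a cube $\Omega$ of side $L=\lfloor|\mathbf a|/2\rfloor$. Set

$$
Y_{\mathbf a}=\sum_{j=0}^4N_{\Omega+j\mathbf a},\qquad v=\tfrac12\chi\langle N_\Omega\rangle .
$$

The five cubes are disjoint. Since $\delta(\mathbf a)/\eta\le C/s$, Lemma 1 gives $N_{\Omega+j\mathbf a}=[1+O(1/s)]N_\Omega$. Also $\langle N_\Omega^2\rangle=O(s^2)$. Hence $Y_{\pm\mathbf a}-5N_\Omega$ is bounded in mean square, and

$$
{\rm Var}\,Y_{\pm\mathbf a}=25v+o(s).\tag{7}
$$

Next let $T_l(y)=\max(l-|y|,0)$ and $Q(\mathbf r)=(\pi\eta)^2{\rm Cov}(\rho_{\mathbf 0},\rho_{\mathbf r})$. A box with sides $l_\mu$ has variance $\sum_{\mathbf r}Q(\mathbf r)\prod_\mu T_{l_\mu}(r_\mu)$. Similarly,

$$
{\rm Cov}(N_\Omega,N_{\Omega+\mathbf d})=\sum_{\mathbf r}Q(\mathbf r)\prod_\mu T_L(r_\mu-d_\mu).
$$

Sum this over the eight sign changes of the components of $\mathbf d$, using

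$$
T_L(y-d)+T_L(y+d)=T_{|d|+L}(y)-2T_{|d|}(y)+T_{||d|-L|}(y).
$$

The result is a fixed linear combination of box variances. By Eq. (6) it equals a multiple of $\prod_\mu\max(L-|d_\mu|,0)$, plus $o(s)$. This product vanishes for $\mathbf d=j\mathbf a$ with $1\le j\le4$.

Summing over the eight sign changes $\mathbf a'$ of $\mathbf a$ therefore leaves only the diagonal terms:

$$
\sum_{\mathbf a'}{\rm Var}\,Y_{\mathbf a'}=40v+o(s).
$$

By Eq. (7), two of these nonnegative terms already sum to $50v+o(s)$. Thus $v=o(s)$. Since $\langle N_\Omega\rangle=\pi s\bar\rho$, we obtain $\chi=0$. ∎

Theorems 2 and 3 cover every single-phase QP. They also cover three-cosine potentials that keep the golden mean and differ from that of Ref. [8] by an arbitrarily small tilt of the reflection plane.

## VI. Multifractal exponents

We now drop all conditions on $B$. Let $\mathcal S$ be a finite set of $m$-tuples of sites, and define

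$$
Z_q=\sum_{(\mathbf r_1,\dots,\mathbf r_m)\in\mathcal S}\left\langle(\rho_{\mathbf r_1}\cdots\rho_{\mathbf r_m})^q\right\rangle .
$$

The system may be the infinite lattice, one cube, or several cubes cut from the same crystal.

**Theorem 4.** *For every QP with $k$ phases, $0<q<q'$ and $\eta\le2\pi mq\Lambda$,*

$$
Z_{q'}\le Z_q\left[e\left(\frac{2\pi mq\Lambda}{\eta}\right)^kZ_q\right]^{q'/q-1}.\tag{8}
$$

*In particular, if $Z_q=L^{-x_q+o(1)}$ at $\eta=L^{-3}$, then $(x_q-3k)/q$ is nondecreasing for $q>0$.*

*Proof.* Let $X$ be the maximum of $\rho_{\mathbf r_1}\cdots\rho_{\mathbf r_m}$ over $\mathcal S$ and $\boldsymbol\phi$. Move each phase by at most $h=\eta/(2mq\Lambda)$ from a maximizing point. By Lemma 1, the $q$th power of the product stays at least $X^q/e$. These phases have probability $(h/\pi)^k$, so

$$
Z_q\ge(h/\pi)^kX^q/e.
$$

Combining this with $Z_{q'}\le X^{q'-q}Z_q$ gives Eq. (8). Taking logarithms gives the second statement. ∎

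At a random AT, $\langle\rho_{\mathbf r}^q\rangle\sim L^{-\Delta_q}$, with $\Delta_1=0$ and $\Delta_2=D_2-3$. For $m$ points at mutual distances of order $L$, the scaling dimensions add, so $x_q=m\Delta_q$ [4]. If the points are the centers of $m$ separate cubes, this additivity is an exact consequence of independence.

With $q=1$ and $q'=2$, Theorem 4 shows that a QP can reproduce these exponents only if

$$
m(3-D_2)\le3k.\tag{9}
$$

This fails at large $m$ whenever $D_2<3$. **No QP of the form (2) can reproduce all the LDOS exponents of a multifractal random critical point.**

Numerically, $D_2\approx1.2$ in all three classes [20,21]. For the models of Ref. [8], with their actual parameters, Eq. (8) gives

$$
\frac{\langle\rho_{\mathbf r_1}^2\cdots\rho_{\mathbf r_6}^2\rangle}{\langle\rho_{\mathbf r_1}\cdots\rho_{\mathbf r_6}\rangle^2}\le CL^9 .\tag{10}
$$

At the random ATs this ratio grows as $L^{6(3-D_2)}\approx L^{10.8}$. The discrepancy needs only $D_2<3/2$.

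Averaging over positions does not remove the obstruction. Let $\mathcal S$ be a product of $m$ well-separated boxes of size of order $L$. The random exponents are then $x_q=m(\Delta_q-3)$. Theorem 4 requires $mf_q\ge-3k$, where $f_q=3+q\Delta_q'-\Delta_q$ is the singularity spectrum. This fails at large $m$ if $f_q<0$ for some $q>0$, as is observed in the orthogonal class [22].

The mechanism resembles the termination of the multifractal spectrum in a typical random sample, which lacks the rarest events [4]. For a QP, the entire ensemble lacks them.

## VII. Summary and concluding remarks

We have shown that symmetry and dimension do not place a 3D quasiperiodic AT in the corresponding random universality class. Under (P3), single parameter scaling with any $\nu>1/3$ is impossible. Under the weaker condition (P1), the conductance and level statistics differ from the random ones. For every choice of wave vectors, the multipoint multifractal exponents differ.

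Two questions remain open. First, Theorem 1 does not determine what replaces the random scaling: either $\nu\le1/3$, or one of (S1)–(S3) fails. Second, we do not claim (P1) or (P3) for the golden mean with $\alpha=\pi/7$, so the values of $\nu$ fitted there in Refs. [6,8,9] are not contradicted. For that model, the difference we prove lies in exponents governed by rare events. Agreement of $\nu$ and of typical observables remains possible when $|\mathbf a|^3\delta(\mathbf a)\to\infty$, which requires at least two phases.

## Appendix A: Existence of near-periods

*Part 1.* Write $B\mathbf a=\mathbf b\cdot\mathbf a$. By Dirichlet's theorem, for each integer $n$ there is $\mathbf a\ne0$ with $\max_\mu|a_\mu|\le n$ and $\delta(\mathbf a)\le n^{-3}$. Either these vectors are unbounded, or one has $\delta(\mathbf a)=0$ and we take its multiples. This proves (P1).

For (P3), consider the unimodular lattices

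$$
\mathcal L_n=\left\{\left(\mathbf a/n,\;n^3(\mathbf b\cdot\mathbf a-l)\right):\mathbf a\in\mathbb Z^3,\ l\in\mathbb Z\right\}
$$

for real $n\ge1$. For almost every $\mathbf b$, this trajectory is equidistributed in ${\rm SL}_4(\mathbb R)/{\rm SL}_4(\mathbb Z)$ with respect to the time $\ln n$ [23]. In particular, $\mathcal L_n\to\mathbb Z^4$ along a sequence $n\to\infty$. The lattice points approaching $(\mathbf e_\mu,0)$ give (P3).

*Part 2.* Let $\tan(\alpha/2)$ be rational, so that $DR(\alpha)$ is an integer matrix for some integer $D\geq1$. Let $\beta$ be a terminating decimal plus $\sum_{j\ge j_0}1/n_j$, where $n_j=10^{5^j}$. Such pairs $(\beta,\alpha)$ are dense.

For large $j$ there is an integer $p_j$ with

$$
n_j^{-5}\le\beta-p_j/n_j\le2n_j^{-5}.
$$

The vectors $\mathbf a_\mu=Dn_j\mathbf e_\mu$ have $\delta(\mathbf a_\mu)\le2Dn_j^{-4}$, which gives (P3).

Now take a fraction $p/q$ with large $q$, and the least $j$ with $n_j^4\ge4q$. Then $n_j\le Cq^{5/4}$. If $p/q=p_j/n_j$, then $|\beta-p/q|\ge n_j^{-5}$. Otherwise $|\beta-p/q|\ge1/(2qn_j)$. So $|\beta-p/q|$ is bounded below by a power of $q$. Since $DR\mathbf a$ is a nonzero integer vector for $\mathbf a\ne0$, the matrix $B$ is Diophantine.

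*Part 3.* Let $\mathbf l$ be the integer vector nearest to $B\mathbf a$. Since $|B\mathbf a|=\beta|\mathbf a|$ and $\beta^2$ is a quadratic irrational,

$$
\delta(\mathbf a)\ge\frac{\left|\beta^2|\mathbf a|^2-|\mathbf l|^2\right|}{\beta|\mathbf a|+|\mathbf l|}\ge c|\mathbf a|^{-3}.
$$

The Fibonacci numbers obey $|F_{j-2}-\beta^2F_j|=\beta^j\le1/F_j$. For $j\equiv1\pmod{12}$, both $F_j$ and $F_{j-2}$ are congruent to $1$ modulo $8$. The directions of integer vectors of squared length $N$ become equidistributed on the sphere as $N\to\infty$ with $N\not\equiv0,4,7\pmod8$ [24].

Given a unit vector $\mathbf v_0$, we can therefore choose integer vectors with $|\mathbf a|^2=F_j$ and $|\mathbf l|^2=F_{j-2}$ whose directions tend to $\mathbf v_0$ and $-\mathbf v_0$. Let $\mathbf v$ be the unit vector along $\mathbf a/|\mathbf a|-\mathbf l/|\mathbf l|$. Then $\mathbf v\to\mathbf v_0$, and the reflection maps the direction of $\mathbf a$ onto that of $\mathbf l$. Thus

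$$
\delta(\mathbf a)\le\big|\beta|\mathbf a|-|\mathbf l|\big|<2|\mathbf a|^{-3}.
$$

For each integer $K$, the set of $\mathbf v$ with $\delta(\mathbf a)<2|\mathbf a|^{-3}$ for some $|\mathbf a|>K$ is therefore open and dense. Baire's theorem completes the proof. ∎

## Appendix B: Proof of the bound on the critical exponent

Assume (P3), and assume (S1)–(S3) with $\nu>1/3$. Limits are taken along the sequence in (P3). We write

$$
E=E_c+xn^{-3},\qquad\eta=tn^{-3},\qquad L=nt^{-1/3}.
$$

Fix $t\in(0,1]$. Because $1/\nu<3$, all $|x|\le5$ lie in the scaling window once $n$ is large. The constants $C$ below do not depend on $t$. The terms $o(1)$ vanish as $n\to\infty$ at fixed $t$.

### 1. Periodic approximant

Multiply $n$ and $\mathbf a_\mu$ by the denominator of $\Phi$ if necessary, so that the hopping is periodic under each $\mathbf a_\mu$. Define $B_0$ by letting $B_0\mathbf a_\mu$ be the integer vector nearest to $B\mathbf a_\mu$. Then $\|B-B_0\|=o(n^{-4})$.

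The Hamiltonian $H_0$ built from $B_0$ is periodic, with a cell $\mathcal C$ of $[1+o(1)]n^3$ sites spanned by the $\mathbf a_\mu$. Its potential satisfies $|\varepsilon_{\mathbf r}-\varepsilon^0_{\mathbf r}|\le\zeta|\mathbf r|$ with $\zeta=o(n^{-4})$. From $G_0-G=G_0(\varepsilon-\varepsilon^0)G$ we get

$$
\frac\eta\pi\left\langle\|(G_0-G)\Pi_{\mathbf r}\|_2^2\right\rangle\le\frac{\zeta^2}{\eta^2}\sum_{\mathbf r'}|\mathbf r+\mathbf r'|^2P(\mathbf r').\tag{B1}
$$

For $\mathbf r=0$, (S1) bounds the right side by $C\zeta^2L^8=o(1)$. At $x=0$ and $t=1$ it is $o(1)$ uniformly in $\mathbf r\in\mathcal C$, because (S3) bounds $\bar\rho$.

The Bloch Hamiltonian $H_0(\boldsymbol\kappa)$ is $e^{-i\boldsymbol\kappa\cdot\mathbf r}H_0e^{i\boldsymbol\kappa\cdot\mathbf r}$ acting on periodic functions. Write its eigenvalues as $E_c+x_in^{-3}$. Let $\mathbb E$ denote the average over $\boldsymbol\phi$ and $\boldsymbol\kappa\in[0,2\pi)^3$.

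Let $N^0$ be the $\boldsymbol\kappa$ average of $\sum_i(1+x_i^2)^{-1}$. It equals $N_{\mathcal C}$ evaluated with $H_0$ at $x=0$, $t=1$. By Eq. (B1),

$$
N^0\le2N_{\mathcal C}+Z,\qquad Z\ge0,\qquad\langle Z\rangle=o(1).\tag{B2}
$$

Moreover $\langle N_{\mathcal C}^2\rangle\le C$ by (S3), since a bounded number of cubes of side $\lfloor n\rfloor$ cover $\mathcal C$.

### 2. Overlaps of Bloch states

Let $x_j'$ be the scaled levels at $\boldsymbol\kappa+\mathbf u/n$. Let $p_{ij}$ be the squared overlaps between the eigenvectors at the two momenta, so that $\sum_ip_{ij}=\sum_jp_{ij}=1$. Put $\omega_{ij}=x_i-x_j'$ and

$$
K_{ij}(x)=\frac t\pi\,\frac{\omega_{ij}^2}{[(x_i-x)^2+t^2][(x_j'-x)^2+t^2]},\qquad
I=\mathbb E\sum_{ij}p_{ij}K_{ij}(x).
$$

Evaluate $\mathbb E\|G_0(\boldsymbol\kappa+\mathbf u/n)-G_0(\boldsymbol\kappa)\|_2^2$ once in the eigenbases and once by Parseval's identity. This gives

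$$
I=\frac{|\mathcal C|}{n^3}\sum_{\mathbf r}|e^{i\mathbf u\cdot\mathbf r/n}-1|^2P_0(\mathbf r)
=\sum_{\mathbf r}|e^{i\mathbf u\cdot\mathbf r/n}-1|^2P(\mathbf r)+o(1),\tag{B3}
$$

where $P_0$ is the propagator of $H_0$. The second equality follows from Eq. (B1), (S1) and the triangle inequality. It is uniform for $|x|\le5$ and bounded $\mathbf u$.

Condition (S1) now gives

$$
I\le C|\mathbf u|^2t^{-2/3}+o(1).\tag{B4}
$$

For a lower bound, average Eq. (B3) over the sphere $|\mathbf u|=t^{1/3}$. The weight of $P(\mathbf r)$ becomes $2[1-(L/|\mathbf r|)\sin(|\mathbf r|/L)]$, which is bounded away from zero for $|\mathbf r|\ge cL$. By (S2), for each large $n$ there is a vector $\mathbf u_t$ on this sphere with

$$
\int_{-1}^1I\,dx\ge c_1,\tag{B5}
$$

where $c_1>0$ does not depend on $t$.

Let $W_{\mathbf u}(t)$ be the mean of $\sum p_{ij}$ over pairs with $\min(|x_i|,|x_j'|)\le4$ and $|\omega_{ij}|\ge t$. For such a pair, $K_{ij}(x)\ge1/(10\pi t)$ whenever $x$ is within $t$ of either level. Therefore

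$$
W_{\mathbf u}(t)\le5\pi\int_{-5}^5I\,dx\le C|\mathbf u|^2t^{-2/3}+o(1).\tag{B6}
$$

Equation (B2) also gives $W_{\mathbf u}(t)\le W_{\mathbf u}(0)\le34\langle N^0\rangle\le C$.

### 3. The bands are flat

Let $F$ be a Lipschitz function supported in $[-4,4]$. Put $S_F(\boldsymbol\kappa)=\sum_iF(x_i)$ and

$$
d_n(\lambda)=\sup_{|\mathbf u|\le\lambda}\mathbb E\,|S_F(\boldsymbol\kappa+\mathbf u/n)-S_F(\boldsymbol\kappa)| .
$$

The difference inside equals $\sum_{ij}p_{ij}[F(x_j')-F(x_i)]$, and $|F(x_j')-F(x_i)|\le C_F\min(1,|\omega_{ij}|)$. Hence

$$
d_n(\lambda)\le C_F\int_0^1\sup_{|\mathbf u|\le\lambda}W_{\mathbf u}(t)\,dt .
$$

The integrand is uniformly bounded. The reverse Fatou lemma and Eq. (B6) thus give $\limsup_nd_n(\lambda)\le C_F'\lambda^2$.

Dividing $\mathbf u$ into $J$ equal steps gives $d_n(\lambda)\le Jd_n(\lambda/J)$. So $\limsup_nd_n(\lambda)\le C_F'\lambda^2/J$ for every $J$, and

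$$
d_n(\lambda)\to0\quad\text{for every }\lambda.\tag{B7}
$$

This has two consequences.

**(a) The number of levels is controlled.** Let $\mathcal N$ be the number of levels with $|x_i|\le3$. Choose $0\le F\le1$ with $F=1$ on $[-3,3]$. The function $S_F$ is periodic, with a Brillouin zone of diameter $O(1/n)$. By Eq. (B7), it differs from its $\boldsymbol\kappa$ average by $o(1)$ in mean absolute value. That average is at most $17N^0$.

Equation (B2) then gives $\mathcal N\le Y+Z'$, where $Y=34N_{\mathcal C}$, $Z'\ge0$ and $\mathbb EZ'=o(1)$. For any $M>0$,

$$
\mathbb E\,\mathcal N\mathbf 1_{\mathcal N>M}\le2\,\mathbb E\,Y\mathbf 1_{Y>M/2}+2\,\mathbb EZ'\le C/M+o(1).\tag{B8}
$$

**(b) The two spectra match.** Fix $h\in(0,1)$, and let $|\mathbf u|\le1$. With probability $1-o(1)$, every $x_j'\in[-3,3]$ lies within $h$ of some level $x_l$.

To see this, cover $[-3,3]$ by finitely many intervals of length $h/2$. For each interval choose $F\ge0$ equal to one on it and supported in the concentric interval of length $h$. An unmatched level makes one of the differences $S_F(\boldsymbol\kappa+\mathbf u/n)-S_F(\boldsymbol\kappa)$ at least one. By Eq. (B7) and Markov's inequality, this has probability $o(1)$.

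### 4. Counting close pairs

Take $\mathbf u=\mathbf u_t$ and a constant $A>1$ with $At\le1/4$. We use

$$
\int_{\mathbb R}K_{ij}(x)\,dx=\frac{2\omega_{ij}^2}{\omega_{ij}^2+4t^2}\le2 .
$$

Three groups of pairs contribute little to Eq. (B5).

- Pairs with both levels outside $[-2,2]$ satisfy $K_{ij}(x)\le Ct[(1+x_i^2)^{-1}+(1+x_j'^2)^{-1}]$ for $|x|\le1$. By Eq. (B2) they contribute at most $Ct$.
- Other pairs with $|\omega_{ij}|\ge At$ contribute at most $2W_{\mathbf u}(At)\le CA^{-2/3}+o(1)$.
- Other pairs with $|\omega_{ij}|\le t/A$ contribute at most $W_{\mathbf u}(0)/(2A^2)\le CA^{-2}$.

Fix $A$ large, independently of $t$. For all sufficiently small $t$ and then large $n$, these groups contribute less than $c_1/2$. The remaining pairs therefore have mean total overlap $\mathbb E\sum p_{ij}\ge c_1/4$. They satisfy $t/A<|\omega_{ij}|<At$ and $|x_i|,|x_j'|\le9/4$.

Let $X_t$ count the ordered pairs of levels $x_i,x_l\in[-3,3]$, at the same momentum $\boldsymbol\kappa$, with

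$$
t/(2A)<|x_i-x_l|<2At.\tag{B9}
$$

Since $\sum_jp_{ij}=1$, the total overlap of the remaining pairs is at most the number of indices $i$ occurring in them. This number is always at most $\mathcal N$. On the event in (b) with $h=t/(2A)$, it is also at most $X_t$. Equation (B8) then gives

$$
\mathbb E\,X_t\mathbf 1_{\mathcal N\le M}\ge c_1/4-C/M-o(1)\ge c_1/8
$$

for large $n$, with a constant $M$ that does not depend on $t$.

Finally, choose $J$ small values $t_1,\dots,t_J$ whose ranges (B9) are disjoint. No pair is counted twice, so $\sum_jX_{t_j}\le\mathcal N^2$. For large $n$ this gives $Jc_1/8\le M^2$. Since $J$ is arbitrary, we have a contradiction, and Theorem 1 follows. ∎
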